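\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tq}{\tilde q}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\head{On the Determinant of a Wiener-Hopf + Hankel Operator,\\ Uniformly in the Size of the Jump}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the asymptotics of the determinant of the truncated Wiener-Hopf + Hankel operator whose symbol equals $z$ on $(-1,1)$ and $1$ elsewhere. The formulas are uniform over all complex $z$, so that $z$ may depend in any way on the length $R$ of the truncation. They hold for Bessel operators of every order $\nu>-1$ and are explicit through the constant term. We also obtain, with relative error $O(1/R)$, the probability that an interval at the hard edge contains exactly $n$ points, for all $n$ whose distance from the mean is at least a constant times $R$. The proof rests on exact formulas that express the eigenvalues of the operator through one entire function.
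\end{abstract}

\head{I. Introduction}

The number of eigenvalues of a random matrix that fall in an interval often has a Fredholm determinant as its generating function. At the hard edge of the Laguerre ensemble of order $\nu>-1$ the relevant operator $K_R$ acts on $L^2(0,R)$ and has kernel
\[\sqrt{xy}\int_0^1J_\nu(xt)\,J_\nu(yt)\,t\,dt.\]
If $P(n)$ is the probability of finding exactly $n$ points in $(0,R)$, then
\[D(z):=\det\,(I+(z-1)K_R)=\sum_{n\ge0}P(n)\,z^n.\]
For $\nu=\mp1/2$ the kernel is
\[\frac{\sin(x-y)}{\pi(x-y)}\pm\frac{\sin(x+y)}{\pi(x+y)},\]
and $D(z)$ is the determinant of the Wiener-Hopf $\pm$ Hankel operator $W_R(\sigma)\pm H_R(\sigma)$ with $\sigma=z$ on $(-1,1)$ and $\sigma=1$ elsewhere. The product of these two determinants is the sine kernel determinant for $(-R,R)$.

We write $z=e^w=e^{-2\pi i\al}$. Basor, Ehrhardt and Widom \cite{BEW} studied the case $\nu=-1/2$ with $\al$ fixed and $|\Re\al|<1/2$. For fixed $\al$ in this strip the asymptotics are
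\begin{equation}\label{fixed}
D(z)\sim e^{-2i\al R+\pi i\nu\al}\,(4R)^{-\al^2}\,G(1+\al)\,G(1-\al),
\end{equation}
where $G$ is the Barnes function.\footnote{The arXiv version of \cite{BEW} has $R^{-3\al^2}2^{4\al^2}G(1-2\al)G(1+2\al)$ after the factor $e^{-2i\al R}$. This disagrees with \cite{BIP} and with Theorem 1, and should be replaced by (\ref{fixed}). We use no result of \cite{BEW}.} For general $\nu$ this was proved by Bothner, Its and Prokhorov \cite{BIP} when $0<z\le1$, and by Charlier \cite{Ch} for $z>0$ and several jumps. At $z=0$ the behavior is different: by \cite{Eh,DKV},
\begin{equation}\label{gap}
D(0)\sim G(1+\nu)\,(2\pi)^{-\nu/2}\,R^{-\nu^2/2}\,e^{-R^2/4+\nu R}.
\end{equation}
Bothner \cite{Bo} extended (\ref{gap}) to real $w\le-2R+O(\log R)$. For the passage from (\ref{fixed}) to (\ref{gap}) theta functions are expected (compare \cite[Sec.~6.3]{Ch}), but we know of no proof.

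More is known for the sine kernel, where the question goes back to Dyson \cite{Dy}. Bothner, Deift, Its and Krasovsky \cite{BDIK} treated $-(2-\dl)R\le w<0$ with error $O(R^{-1/4}\log R)$, one bounded term being left as an integral of theta functions. They also treated $w\le-2R+O(\log R)$; see the review \cite{BDIK3}. For $z>1$, Azimifard \cite{Az} recently reached $w=O(\log R)$. As for $P(n)$, formal asymptotics for fixed $n$ are in \cite{BTW,TW}, and the leading term of $\log P(n)$ on the scale $n\asymp R$ is the subject of \cite{Ho}.

Here we remove all restrictions on $z$. The formulas involve two complete elliptic integrals and a rational function of a parameter $E>0$:
\[A(E)=\frac1\pi\int_0^{\min(1,\sqrt E)}\sqrt{\frac{E-x^2}{1-x^2}}\,dx,\qquad
B(E)=\int_{-\iy}^\iy\left(\sqrt{\frac{E+y^2}{1+y^2}}-1\right)dy,\]
\[g(E)=\frac{3\nu^2-1}{6E}+\frac1{6(1-E)}.\]
The function $A$ increases from $0$ to $\iy$ with $A(1)=1/\pi$, and $B$ increases from $-2$ to $\iy$ with $B(1)=0$. For real $w>-2R$ determine $E$ by $RB(E)=w$ and put $q=e^{-4\pi^2A'/B'}$,
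\begin{align*}
M(w)={}&RA+\frac w{2\pi^2}\Big(\log\frac{|w|}{2\pi}-1\Big)+\frac g{2RB'}+\frac1{12w},\\
Q(w)={}&R^2\Big(\frac{AB}2+\frac{E-1}4\Big)+\frac{w^2}{4\pi^2}\Big(\log\frac{|w|}{2\pi}-\frac32\Big)-\frac{\nu w}2\\
&+\frac{3\nu^2-1}{12}\log E+\frac1{12}\log\frac{B^2}{4\pi^2|1-E|}+\frac{\pi^2A'}{6B'}.
\end{align*}
The singularities at $w=0$ cancel, and we continue $q$, $M$, $Q$ analytically to complex $w$. Finally let
\[X=e^{2\pi iM(w+\pi i)-\pi i\nu}\,\frac{\Gamma(1-\al)}{\Gamma(\al)},\qquad
Y=e^{-2\pi iM(w-\pi i)+\pi i\nu}\,\frac{\Gamma(1+\al)}{\Gamma(-\al)}.\]
Throughout, $\nu>-1$ and a small $\dl>0$ are fixed and $R$ is large. Constants depend only on $\nu$ and $\dl$.

\medskip\noindent{\bf Theorem 1}. Uniformly for $-(2-\dl)R\le\Re w\le R/\dl$ and $|\Im w|\le\pi$,
\[D(e^w)=e^{Q(w)}\,G(1+\al)\,G(1-\al)\left\{\prod_{j=0}^\iy(1+Xq^j)(1+Yq^j)+O\Big(\frac{1+|w|}{R^2}\Big)\right\}.\]

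\medskip\noindent{\bf Theorem 2}. Put $t=n+\nu/2$, determine $E$ by $RA(E)=t$, and let
\begin{align*}
\widetilde P(n)={}&\frac{G(n+1)\,G(n+\nu+1)}{(2\pi)^t\,|1-E|^{1/6}\,(4A')^{1/2}}
\Big(\frac4R\Big)^{\nu^2/4}\Big(\frac E{4A}\Big)^{\nu^2/4-1/6}\\
&\times\exp\Big\{R^2\Big(\frac{E-1}4-\frac{AB}2\Big)-t^2\log t+\frac{3t^2}2\Big\}.
\end{align*}
(The factors other than the Barnes functions have a product analytic at $t=0$; this defines $\widetilde P(0)$ when $\nu\le0$.) Then uniformly for all $n\ge0$ with $|n-R/\pi|\ge\dl R$,
\[P(n)=\widetilde P(n)\,(1+O(1/R)).\]
Moreover there is $\dl'>0$ such that, uniformly for all complex $z$ with $|z|\le e^{-\dl R}$ or $|z|\ge e^{\dl R}$,
\[D(z)=\sum_{|n-R/\pi|\ge\dl'R}\widetilde P(n)\,z^n+O\big(D(|z|)/R\big).\]

\medskip
The two ranges overlap and together cover the $z$-plane. The errors must be additive, since $D$ has zeros on the negative axis. For $z\ge0$ they are relative errors. For bounded $\al$ we have $Q=-2i\al R+\pi i\nu\al-\al^2\log4R+O(1/R)$, and $X$, $Y$ are $O(R^{\pm2\Re\al-1})$. Thus Theorem 1 contains (\ref{fixed}) and extends it to the lines $\Re\al=\pm1/2$. The case $n=0$ of Theorem 2 is (\ref{gap}).

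For real $w$, Stirling's formula gives
\begin{equation}\label{Xreal}
X=\overline Y=q^{1/2}\,e^{2\pi i(RA-\nu/2)}+O(1/R),
\end{equation}
so the product in Theorem 1 is a theta function divided by $\prod(1-q^j)$. Multiplying the cases $\nu=\pm1/2$ gives the sine kernel transition of \cite{BDIK} in closed form, with error $O(1/R)$ and for both signs of $w$.

The plan is as follows. In Section II we express the eigenvalues of $K_R$ exactly through two functions $U$ and $N$ of a spectral parameter, the second being determined by the first. In Section III we estimate $U$ by the Liouville--Green method \cite{Ol}, on a line that meets no turning point, and obtain $N$ from a Cauchy integral. Sections IV and V sum over the eigenvalues and prove Theorems 1 and 2.

The use of a commuting differential operator is due to Slepian \cite{S1}; see also \cite{Fu,TW}. Recovering a quantization condition from the modulus of an entire function is in the spirit of Voros \cite{Vo}. Along the way we determine every eigenvalue of $K_R$, in (\ref{quant}), (\ref{sk}) and (\ref{Ns}). The last of these is a uniform version of a formula derived formally by Slepian \cite{S2}; for earlier rigorous estimates see \cite{BK,Ku}.

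\head{II. Formulas for the eigenvalues}

After a change of scale $K_R$ becomes $\cH^2$, where $\cH$ acts on $L^2(0,1)$ with kernel $R\sqrt{xy}\,J_\nu(Rxy)$. Its eigenvalues lie in $(0,1)$. Put $\mu=\nu^2-1/4$ and consider
\begin{equation}\label{ode}
L\psi:=-((1-x^2)\psi')'+(R^2x^2+\mu/x^2)\psi=\chi\psi.
\end{equation}
Without the term $R^2x^2$ the operator has the complete orthogonal system of eigenfunctions $x^{\nu+1/2}P_k^{(\nu,0)}(1-2x^2)$, with eigenvalues $(2k+\nu+1)^2-1/4$. So $L$ has simple eigenvalues $\chi_0<\chi_1<\cdots$ satisfying
\begin{equation}\label{chik}
0\le\chi_k-(2k+\nu+1)^2+1/4\le R^2.
\end{equation}
Each eigenfunction $\psi_k$ is $x^{\nu+1/2}$ times an even function analytic on $[-1,1]$. We normalize by $\psi_k(1)=1$; then $\psi_0>0$.

By Bessel's equation, applying $L$ to the kernel of $\cH$ in $x$ or in $y$ gives the same result. Hence $\cH\psi_k$, which is defined for all $x>0$, solves (\ref{ode}) with $\chi=\chi_k$. It is regular at $1$, so it equals $\kappa_k\psi_k$ for a real $\kappa_k$. The eigenvalues of $K_R$ are $\lambda_k=\kappa_k^2$, and we define $s_k$ by
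\[\lambda_k=\frac1{1+e^{s_k}}.\]

For complex $\chi$ let $\ph$ be the solution of (\ref{ode}) analytic at $1$ with $\ph(1)=1$. Let $\ph_\pm$ be the solutions asymptotic to $e^{\pm iRx}/x$ in the closed first and fourth quadrants, respectively. On $(1,\iy)$,
\[\ph=(2\pi R)^{-1/2}\,(F\ph_++F^*\ph_-),\]
where $F(\chi)$ is entire and $F^*(\chi)=\overline{F(\bar\chi)}$. Integration by parts gives $\cH\psi_k(x)=x^{-1/2}J_{\nu+1}(Rx)+O(x^{-2})$ as $x\to+\iy$. Comparing coefficients, we get
\begin{equation}\label{Fk}
\kappa_k\,F(\chi_k)=e^{-\pi i(2\nu+3)/4}.
\end{equation}

The bracket $[u,v]=(x^2-1)(uv'-u'v)$ of two solutions is constant, and $[\ph_+,\ph_-]=-2iR$ on $(1,\iy)$. Continue $\ph_+$ and $\ph_-$ to $(0,1)$, each through its own quadrant, and define $U(\chi)$ to be their bracket there divided by $2iR$. We claim that
\begin{equation}\label{FU}
FF^*=1+U.
\end{equation}
Near $x=1$ we can write $\ph_\pm$ as $a_\pm\ph\log(x-1)$ plus an analytic function, and then $2a_\pm=[\ph,\ph_\pm]$. This gives $a_+a_-=RFF^*/2\pi$. The continuation of $\ph_-$ below $1$ equals its continuation above $1$ minus $2\pi ia_-\ph$. Hence $2iRU=-2iR+4\pi ia_+a_-$, which is (\ref{FU}). From (\ref{Fk}) and (\ref{FU}),
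\begin{equation}\label{sU}
s_k=\log U(\chi_k).
\end{equation}

Next we look at the growth and zeros of $F$, with $R$ fixed. At $x=2$ the functions $\ph,\ph'$ are $O(e^{C|\chi|^{1/2}})$, and for $x\ge2$ the function $u=(x^2-1)^{1/2}\ph$ satisfies $u''+(R^2+O(|\chi|/x^2))u=0$ for large $\chi$. Gronwall's inequality up to $x=|\chi|^{1/2}$, and variation of constants beyond, give $\log|F|\le C|\chi|^{1/2}\log|\chi|$. If $F(\chi)=0$ then $\ph=a\ph_-$ with $a\ne0$, and Green's formula gives
\[\Im\chi\int_1^\iy|\ph|^2\,dx=-R|a|^2.\]
Thus $F=F(0)\prod(1-\chi/\zeta_j)$ with all $\Im\zeta_j<0$. By (\ref{Fk}) it is not constant.

For $\Im\chi\ge0$ put
\[\cN=\frac i\pi\log F+\text{const},\]
with a real constant to be chosen later, and on the real line put $N=\Re\cN$. The product formula shows that $N$ is strictly increasing. It also shows that $e^{2\pi iN}$, a constant multiple of $F^*/F$, continues to the upper half-plane with modulus less than $1$. By (\ref{FU}),
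\begin{equation}\label{ImN}
\Im\cN=\frac1{2\pi}\log(1+U)\quad\text{on the real line},
\end{equation}
and by (\ref{Fk}) the differences $N(\chi_{k+1})-N(\chi_k)$ are positive integers.

\head{III. Estimates for $U$ and $N$}

We shall use some standard facts about elliptic integrals \cite[Chs.~15, 19]{DLMF}. The function $\cA(E)=\frac E4\,{}_2F_1(\frac12,\frac12;2;E)$ is analytic off $[1,\iy)$, and $2\pi\cA'$ is the complete integral $\mathbf K$ with parameter $E$. We have $\cA=A$ on $(0,1)$, $\cA(E+i0)=A+iB/2\pi$ on $(1,\iy)$, and $B(E)=-2\pi\cA(1-E)$. Both $A$ and $B$ solve $4E(1-E)u''=u$, and
\begin{equation}\label{leg}
AB'-A'B=1/2.
\end{equation}
The function $B+2\cA\log E$ is analytic at $0$, and $\cA+(B/2\pi^2)\log(1-E)$ is analytic at $1$. Also $B'(1)=\pi/2$, and at infinity $A=\sqrt E/2+O(E^{-1/2})$ and $B\sim\sqrt E\log E$.

From now on we write
\[\chi=R^2E+c_0,\qquad c_0=\nu^2-11/12,\]
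regard $U$, $\cN$, $N$ as functions of $E$, and let $E_k$ correspond to $\chi_k$. In the variable $y=ix$ equation (\ref{ode}) reads
\[((1+y^2)\psi')'=\big(R^2(E+y^2)+c_0+\mu/y^2\big)\psi.\]
On a line $\Im y=\varepsilon\in(0,1)$ let $u_\pm$ be the solutions asymptotic to $e^{\mp Ry}/(\pm y)$ as $\Re y\to\pm\iy$. Then $2RU=(1+y^2)(u_+u_-'-u_+'u_-)$. Put
\[Z=(1+y^2)(E+y^2),\quad p=\sqrt{\frac{E+y^2}{1+y^2}},\quad \xi=R\int^yp,\quad \ell=\frac{Z'}{4Z},\]
\[v=(c_0+\mu/y^2)\,Z^{-1/2}+(\ell/p)'+\ell^2/p.\]
The Liouville transformation shows that $u_-$ is a constant times $Z^{-1/4}e^\xi\omega$, where
\begin{equation}\label{volt}
\omega(y)=1+\frac1{2R}\int_{-\iy}^y\big(1-e^{-2(\xi(y)-\xi(y'))}\big)\,v(y')\,\omega(y')\,dy'.
\end{equation}

Suppose first that $|E-E_*|\le E_*/10$ for some $E_*>0$, and take $\varepsilon=\frac12\min(1,\sqrt{E_*})$. Then $|\arg p|\le\pi/6$ on the line, and $U=e^{RB}\omega(+\iy)$. Let $\cK$ be the operator on the line with kernel
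\[\frac1{2R}\,e^{-|\xi(y)-\xi(y')|}\,v(y'),\]
where the bars mean that the sign is chosen to make the real part nonnegative. For points in increasing order, $\det(e^{-|\xi_i-\xi_j|})=\prod(1-e^{-2(\xi_{i+1}-\xi_i)})$. So the Neumann series for $\omega(+\iy)$ is the Fredholm series of $\cK$, as in \cite{JP}, and
\[\omega(+\iy)=\Phi\,\exp\Big(\frac1{2R}\int v\Big),\qquad\Phi={\det}_2(I+\cK).\]
We have $\int Z^{-1/2}=2B'$. Differentiating this in $E$, integrating by parts and using the differential equation for $B$, we find
\[\int y^{-2}Z^{-1/2}=-2B'+4(1-E)B'',\qquad\int\frac{\ell^2}p=\frac{4B'+(5E-1)B''}3.\]
With our choice of $c_0$ these give $\int v=2gB$. Therefore
\begin{equation}\label{U}
U=e^{(R+g/R)B}\,\Phi.
\end{equation}

The function $\det_2(I+\cK)$ is analytic and bounded on bounded sets of Hilbert--Schmidt operators \cite[Ch.~9]{Si}, and its derivative at $\cK=0$ vanishes. So on such a set
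\begin{equation}\label{det2}
|{\det}_2(I+\cK)-{\det}_2(I+\cK')|\le C\,(\|\cK\|_2+\|\cK'\|_2)\,\|\cK-\cK'\|_2.
\end{equation}
Write $\br y=1+|y|$. If $E_*$ is bounded away from $0$ then $\Re p\ge c$ and $|v|\le C\br y^{-1}|E|^{-1/2}$. Hence $\|\cK\|_2^2\le CR^{-3}/|E|$, and
\begin{equation}\label{Phi1}
\Phi=1+O(R^{-3}|E|^{-1}).
\end{equation}

Now let $0<E\le1$, with $h=RE$ bounded away from $0$. The substitution $y=\sqrt E\,\eta$ puts $\eta$ on the line $\Im\eta=1/2$ and replaces $R$, $p$, $v$ by
\[h,\qquad\hat p=\sqrt{\frac{1+\eta^2}{1+E\eta^2}},\qquad\hat v=E^{3/2}v.\]
We treat $h$ and $E\in[0,1]$ as independent. The explicit formulas give
\[|\hat v|\le C|\hat p|^{-1}\br\eta^{-2},\quad|\partial_E\hat v|\le C|\hat p|\br\eta^{-2},\quad|\partial_E\hat p|\le C|\hat p|^3,\]
together with $c\le\Re\hat p\asymp|\hat p|\le C\br\eta$ and $|\hat p(\eta)|\le C|\hat p(\eta')|\br{\eta-\eta'}$. It follows that the kernels of $\cK$ and $\partial_E\cK$ are both at most
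\[Ch^{-1}\br{\eta'}^{-1}\br{\eta-\eta'}^2e^{-ch|\eta-\eta'|}\]
in modulus. Their Hilbert--Schmidt norms are thus $O(h^{-3/2})$, and by (\ref{det2}) $\Phi$ differs from its value at $E=0$ by $O(E/h^3)$.

At $E=0$ the equation is $\psi''=(h^2(1+\eta^2)+\mu/\eta^2)\psi$. With $t=h/4$, the solution asymptotic to $(1+\eta^2)^{-1/4}\exp(-h\int_0^\eta\hat p)$ at $+\iy$ is the Whittaker function $t^te^{-t}\eta^{-1/2}W_{-t,\nu/2}(h\eta^2)$. Replacing $\eta$ by $e^{-\pi i}\eta$ gives the solution that decays at $-\iy$. Their Wronskian is $2h\,\omega(+\iy)$, and the connection formula for $W$ \cite[Sec.~13.14]{DLMF} evaluates it:
\[\omega(+\iy)=\frac{2\pi\,t^{2t}e^{-2t}}{\Gamma(t+\frac{1+\nu}2)\,\Gamma(t+\frac{1-\nu}2)}.\]
Also $\frac1{2h}\int\hat v=EgB/h$ tends to $-(3\nu^2-1)/12t$ as $E\to0$. We conclude that
\begin{equation}\label{Phi2}
\Phi=e^{\rho(h/4)}+O(E/h^3),\qquad
e^{\rho(t)}:=\frac{2\pi\,t^{2t}\,e^{-2t+(3\nu^2-1)/12t}}{\Gamma(t+\frac{1+\nu}2)\,\Gamma(t+\frac{1-\nu}2)}.
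\end{equation}
By Stirling's series $\rho(t)=O(t^{-3})$ and $\rho'(t)=O(t^{-4})$ for large $t$.

For real $E\le1/2$ we need only an upper bound. Take $\varepsilon=7/8$ and use the analogue of (\ref{volt}) for $u_+$ on the half-line $\Re y\ge0$. There $p^2=1-(1-E)/(1+y^2)$ has nonnegative imaginary part, so $\Re p\ge0$. The half-line stays at a fixed distance from $y_0=\sqrt{-E}$, and
\[|v|\le C\big(|Z|^{-1/2}+|p|^{-1}|y-y_0|^{-2}+|p|^{-1}\br y^{-2}\big),\]
so that $\int|v|\le C(1+|E|)^{1/4}$. Hence $\omega$ and $d\omega/d\xi$ are at most $C\exp(C(1+|E|)^{1/4}/R)$ in modulus. Moving the path to the imaginary axis shows that
\[\Re\int_{7i/8}^{\iy}(p-1)\,dy=-\int_{7/8}^1\sqrt{\frac{x^2-E}{1-x^2}}\,dx.\]
The same estimates hold for $u_-$ on the other half-line. Computing the Wronskian at $y=7i/8$ gives
\begin{equation}\label{small}
|U|\le Ce^{-cR\sqrt{1+|E|}}\qquad(E\le1/2).
\end{equation}
For $|E|\le1$, a complex change of $E$ by $O(1/R)$ alters differences of $\xi$ by $O(1)$ and preserves this bound. So $dU/dE$ is also exponentially small there.

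We turn to $\cN$. On the real line $|F|$ has a positive lower bound, by (\ref{FU}), (\ref{U}) and (\ref{small}), and in the upper half-plane $|F(\chi)|\ge|F(\Re\chi)|$. Since $F$ has order less than $1$, the function $\log|F|$ is the Poisson integral of its boundary values. Cauchy's formula represents $\cA$ in the same way through $B$, and gives
\[g\cA=\frac1{6\pi(1-E)}+\frac1{2\pi^2}\int_1^\iy\frac{g(r)B(r)}{r-E}\,dr.\]
By (\ref{ImN}) we may therefore choose the constant in $\cN$ so that
\begin{equation}\label{cauchy}
\cN-(R+g/R)\cA=\frac1{2\pi^2}\int_{-\iy}^\iy\frac{d(r)}{r-E}\,dr-\frac1{6\pi R(1-E)},
\end{equation}
where $d=\log(1+U)-(R+g/R)B\,\mathbf 1_{(1,\iy)}$.

For $r\ge1/2$, (\ref{U}) and (\ref{Phi1}) give
\[d=\log(1+e^{-R|B|})+O(R^{-1}e^{-R|B|})+\mathbf 1_{(1,\iy)}\log\Phi.\]
The first two terms together have integral $\pi/3R+O(R^{-2})$ and first absolute moment $O(R^{-2})$ about $r=1$. Away from $r=1$ their sum and its derivative are exponentially small. The third term is $O(R^{-3}r^{-1})$, with derivative $O(R^{-3}r^{-2})$. For $r\le1/2$ we have (\ref{small}). The mass $\pi/3R$ cancels the last term of (\ref{cauchy}), and we obtain
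\begin{equation}\label{N}
\cN=(R+g/R)\,\cA+O\Big(\frac{\log(2+|E|)}{R^2(1+|E|)}\Big)
\end{equation}
for $\Re E\ge0$, $\Im E\ge0$ and $E$ bounded away from $1$.

We can now prove the quantization condition
\begin{equation}\label{quant}
N(E_k)=t_k:=k+\frac{\nu+1}2\qquad(k\ge0).
\end{equation}
The numbers $N(E_k)-t_k$ are nondecreasing and differ by integers. By (\ref{chik}) and (\ref{N}) they tend to $0$ as $k\to\iy$, so they are nonpositive integers. It remains to show that the first one exceeds $-1$. For $u=x^{\nu+1/2}e^{-Rx^2/2}$,
\[Lu/u=(2\nu+2)R-(2\nu+4)Rx^2+R^2x^4+\mu+2\nu+1\ge(2\nu+2)R-C.\]
Pairing $Lu$ with $\psi_0>0$ gives $\chi_0\ge(2\nu+2)R-C$. Then (\ref{N}) gives $N(E_0)\ge t_0-O(1/R)$, and (\ref{quant}) follows.

Finally we solve for $s_k$ when $|k-R/\pi|\ge\dl R$. Let $E$ be defined by $RA(E)=t_k$. By (\ref{N}) and (\ref{quant}), $E_k$ equals $E-gA/R^2A'$ with an error $O(R^{-3})$ for $k<R/\pi$ and $O(R^{-3}E^{-1/2}\log2E)$ for $k>R/\pi$. In the first case $RE_k/4=t_k+O(t_k^2/R)$. We substitute in (\ref{sU}) and (\ref{U}) and use (\ref{leg}), with (\ref{Phi2}) in the first case and (\ref{Phi1}) in the second. The result is
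\begin{equation}\label{sk}
s_k=RB(E)-\frac{g(E)}{2RA'(E)}+\rho(t_k)+\varepsilon_k,\qquad\sum|\varepsilon_k|=O(1/R).
\end{equation}
Indeed $\varepsilon_k=O(R^{-1}t_k^{-2}+R^{-2}\log(R/t_k))$ in the first case. In the second, $\varepsilon_k=O(R^{-2}E^{-1}\log^22E)$ with $E\asymp(k/R)^2$. We note also that $s_k=RB(E_k)+O(1)$ for every $k$.

\head{IV. Asymptotics in the transition range}

We now prove Theorem 1. Define functions $a$ and $a_1$ on $(-2,\iy)$ by
\[a(B)=A+\frac B{2\pi^2}\Big(\log\frac{|B|}{2\pi}-1\Big),\qquad a_1(B)=\frac g{2B'}+\frac1{12B}.\]
By the facts listed at the start of Section III they are analytic, also at $0$, and $a'(0)=(\log4)/2\pi^2$. In these terms
\begin{equation}\label{Mq}
M(s)=\frac{s\log R}{2\pi^2}+Ra\Big(\frac sR\Big)+\frac1Ra_1\Big(\frac sR\Big),\qquad q=-\frac{\al^2}{R^2}\,e^{-4\pi^2a'(w/R)}.
\end{equation}
Integration with the help of (\ref{leg}) gives
\begin{equation}\label{Q}
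Q(w)=\int_0^wM(s)\,ds+\frac{\pi^2}6\big(a'(w/R)-a'(0)\big)-\frac{\nu w}2.
\end{equation}
This justifies the analytic continuations made in the Introduction.

Let $\Omega$ be the rectangle $-(2-\dl/2)R\le\Re s\le2R/\dl$, $|\Im s|\le\gamma R$, where $\gamma$ is a small constant. By (\ref{U}) and (\ref{Phi1}) the equation $s=\log U(E)$ defines $E$ as an analytic function of $s\in\Omega$, and $\Im E$ has the sign of $\Im s$. If $RB(E^0)=s$ then $E=E^0-gB/R^2B'+O(R^{-4})$. We use $s$ as the variable. The function
\[\cG(s)=\frac i\pi\Big[\frac s4+\frac12\log2\pi-\log\Gamma\Big(\frac12-\frac{is}{2\pi}\Big)\Big]\]
is analytic for $\Im s\ge0$ and has imaginary part $\frac1{2\pi}\log(1+e^s)$ on the real line. By (\ref{ImN}), $M_*=\cN-\cG$ is real there, so it extends by reflection to $\Omega$.

On the upper half of the boundary of $\Omega$, (\ref{N}), (\ref{leg}) and Stirling's series give
\[\cN=R\cA(E^0)+\frac g{2RB'}+O(R^{-2}),\qquad
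\cG=-\frac s{2\pi^2}\Big(\log\frac{-s}{2\pi}-1\Big)-\frac1{12s}+O(R^{-3}).\]
Thus $M_*=M+O(R^{-2})$ there. By symmetry and the maximum principle this holds throughout $\Omega$. Taking real parts in $\cN=M_*+\cG$, we have for real $s$
\begin{equation}\label{Ns}
N(s)=M_*(s)-\frac1\pi\arg\Gamma\Big(\frac12+\frac{is}{2\pi}\Big),\qquad M_*=M+O(R^{-2}).
\end{equation}
We shrink $\Omega$ slightly so that the last estimate may be differentiated.

In the upper half of $\Omega$, with $\zeta=-is/2\pi$,
\[e^{2\pi iN(s)}=e^{2\pi iM_*(s)}\,\Gamma(\tfrac12+\zeta)/\Gamma(\tfrac12-\zeta).\]
This vanishes at the odd multiples of $\pi i$. By the reflection formula and Stirling's formula the quotient of Gamma functions is $O(|\zeta|^{2\Re\zeta})$. Combining this with (\ref{Mq}) we get
\[|e^{2\pi iN(s)}|\le C\Big(\frac{|s|}{2\pi R}\,e^{-2\pi^2a'(\Re s/R)+O(\gamma^2)}\Big)^{\Im s/\pi}.\]
For real $s$ the expression in parentheses, without the $O(\gamma^2)$, is the value of $q^{1/2}$ at $s$, which is bounded away from $1$. So for small $\gamma$ there is $\theta<1$ such that
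\begin{equation}\label{decay}
|e^{2\pi iN(s)}|\le C\theta^{\Im s/\pi}.
\end{equation}

Assume $|\Im w|<\pi$. Our estimates will be uniform, so the case of equality follows by continuity. Let $f(s)=1/(1+e^s)$ and $\Delta(s)=f(s-w)-f(s)$. Since $D(e^w)=\prod(e^{s_k}+e^w)/(e^{s_k}+1)$,
\[\log D(e^w)=\int_{-\iy}^\iy\#\{k:s_k\le s\}\,\Delta(s)\,ds.\]
The counting function is $O(R+|s|)$, and both $0$ and $\Re w$ are at distance at least $cR$ from the ends of $\Omega$. So we may integrate over the real section of $\Omega$ only, with error $O(e^{-cR})$. There, by (\ref{quant}), the counting function is $\lfloor x+1/2\rfloor$ with $x=N(s)-\nu/2$, and
\begin{equation}\label{saw}
\lfloor x+1/2\rfloor=x-\frac1{2\pi i}\log(1+e^{2\pi ix})+\frac1{2\pi i}\log(1+e^{-2\pi ix}).
\end{equation}

The term $x$ has three parts, by (\ref{Ns}). The constant $-\nu/2$ contributes $-\nu w/2$. For $M_*$, let $m$ be its primitive vanishing at $0$. We integrate by parts and shift the path in the term containing $w$. Up to $O(e^{-cR})$ this gives the integral of $m(w+u)-m(u)$ against $-f'(u)\,du$ over $|u|\le cR$. Now $-f'$ is an even probability density with variance $\pi^2/3$, and $m''''=O(R^{-2})$. So the contribution of $M_*$ is
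\[m(w)+\frac{\pi^2}6\big(M_*'(w)-M_*'(0)\big)+O(R^{-2}).\]
By (\ref{Q}) these two parts add up to $Q(w)+O((1+|w|)/R^2)$.

For the third part we need the identity
\[-\int_{-\iy}^\iy\log\Gamma\Big(\frac12+\al+\frac{iu}{2\pi}\Big)f'(u)\,du=\al\,\frac{\Gamma'}\Gamma(1+\al)-\al+\text{const},\]
valid for $\Re\al>-1/2$. To see it, note that for $\al>0$ both sides have second derivative $\int_0^\iy r^2e^{-\al r}\,dr/(4\sinh^2(r/2))$, and that both first derivatives are $\log\al+o(1)$ at infinity. The identity shows that for real $w$
\[-\frac1\pi\int_{-\iy}^\iy\arg\Gamma\Big(\frac12+\frac{is}{2\pi}\Big)\Delta(s)\,ds\quad\text{and}\quad\log\,G(1+\al)\,G(1-\al)\]
have the same derivative. Both vanish at $w=0$, so they agree for $|\Im w|<\pi$.

In the second term of (\ref{saw}) we move the path up to a height of about $\gamma R/2$, keeping away from the poles of $\Delta$. The logarithm is analytic since $|e^{2\pi iN}|<1$. The top of the new path contributes $O(e^{-cR})$ by (\ref{decay}), and so do its sides, where $\Delta$ is exponentially small. The poles of $f(s)$ contribute nothing, because $e^{2\pi iN}$ vanishes there. Those of $f(s-w)$ contribute $\sum\log(1+X_j)$, where
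\[X_j=\exp\{2\pi iN(w+(2j+1)\pi i)-\pi i\nu\},\qquad0\le j\le cR.\]
By (\ref{decay}) we have $X_j=O(\theta^{2j})$, and by (\ref{Ns}) $X_0=X+O(R^{-2})$. The recurrence for $\Gamma$ and (\ref{Mq}) give
\begin{align*}
X_{j+1}&=-X_j\,\frac{(\al-j-1)^2}{R^2}\,e^{-4\pi^2a'(w/R)+O((j+1)/R)}\\
&=X_j\Big(q+O\Big(\frac{(j+1)^2(1+|w|)}{R^2}\Big)\Big).
\end{align*}
Since $|q|$ is bounded away from $1$, it follows that $\sum|X_j-Xq^j|=O((1+|w|)/R^2)$. The third term of (\ref{saw}) is treated in the same way in the lower half-plane and produces the factors $1+Yq^j$. Exponentiating completes the proof of Theorem 1.

\head{V. Asymptotics for very small and very large $z$}

We now prove Theorem 2. Let $|n-R/\pi|\ge\dl R$ and $RA(E)=t=n+\nu/2$, and put
\[w=RB(E),\qquad\tq=e^{-B'/A'},\qquad P^*(n)=\prod_{k<n}\lambda_k\prod_{k\ge n}(1-\lambda_k).\]
Suppose at first that $n\ge1$. Then
\begin{equation}\label{split}
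D(e^w\zeta)=P^*(n)\,e^{nw}\zeta^n\prod_{j\ge0}(1+b_j\zeta)\prod_{j<0}(1+b_j/\zeta),
\end{equation}
where $b_j=e^{w-s_{n+j}}$ for $j\ge0$, $b_j=e^{s_{n+j}-w}$ for $-n\le j<0$, and $b_j=0$ for $j<-n$. We claim that
\begin{equation}\label{bj}
\sum_j\big|b_j-\tq^{\,|j+1/2|}\big|=O(1/R).
\end{equation}
Consider $w$ as a function of $t$. For $|t-R/\pi|\ge\dl R/3$ its derivative $w'=B'/A'$ is at least $c$, and $e^{-w'/2}=O(t/R)$ and $w''=O(1/t)$. By (\ref{sk}), $s_k=w(t_k)+O(1/t_k+1/R)$ in this range. There are $O(R)$ other indices, and for them $|s_k-w(t)|\ge cR$. Let $t_*=\min(t,R)$. It follows that $b_j$ and $\tq^{\,|j+1/2|}$ are $O(t_*R^{-1}e^{-c|j|})$ for all $j$, and that their ratio is $1+O((1+j^2)/t_*)$ for $j^2\le t_*$. Summing gives (\ref{bj}).

We take the coefficient of $\zeta^n$ in (\ref{split}) and use (\ref{bj}) on $|\zeta|=1$. Jacobi's triple product gives
\begin{equation}\label{PP}
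P(n)=P^*(n)\,(1+O(1/R))\Big/\prod_{j\ge1}(1-\tq^{\,j}).
\end{equation}
This also holds for $n=0$, where $P=P^*$ and $\tq=O(R^{-2})$.

Next, $P^*(k+1)/P^*(k)=e^{-s_k}$, and (\ref{sk}) can be written
\[s_k=T(t_k)-\log\big(\Gamma(k+1)\,\Gamma(k+\nu+1)\big)+\varepsilon_k,\]
\[T(t)=RB-\frac g{2RA'}+2t\log t-2t+\log2\pi+\frac{3\nu^2-1}{12t}.\]
Here $T=\log2\pi+2t\log R+RT_0(t/R)+R^{-1}T_1(t/R)$, where $T_0$, $T_1$ do not depend on $R$ and are analytic on $[0,\iy)$, the endpoint included, except at $1/\pi$. At infinity $T_0'''$, $T_1'$, $T_1'''$ are $O(x^{-2})$. Thus $\int|T'''|\,dt=O(1/R)$ over each of our two ranges, and $T'=B'/A'+2\log t+O(R^{-2})$.

By the Euler--Maclaurin formula, a sum of consecutive values $T(t_k)$ is the increment of $\int T\,dt-T'/24$, up to $O(1/R)$. The integral is elementary, because $dt=RA'\,dE$ and, by (\ref{leg}), $BA'=(AB/2-E/4)'$. We obtain
\[P^*(n)=C_\pm\,\Pi(n)\,(1+O(1/R)),\]
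where $C_\pm$ depends on $R$ and on the sign of $n-R/\pi$ but not otherwise on $n$, and
\begin{align*}
\Pi(n)={}&G(n+1)\,G(n+\nu+1)\,(2\pi)^{-t}\,t^{-t^2-\nu^2/4+1/6}\,e^{3t^2/2}\\
&\times R^{-1/6}E^{(3\nu^2-1)/12}\,|1-E|^{-1/12}\,\tq^{\,-1/24}\,e^{R^2((E-1)/4-AB/2)}.
\end{align*}

To find $C_\pm$, choose in each range one $n$ comparable to $R$, and apply Theorem 1 at the corresponding $w$. The expansion
\[\log G(1+x)=\Big(\frac{x^2}2-\frac1{12}\Big)\log x-\frac{3x^2}4+\frac x2\log2\pi+\zeta'(-1)+O(x^{-2})\]
shows that the first line of $\Pi(n)$ is $e^{2\zeta'(-1)}(1+O(R^{-2}))$. Applied to $G(1\pm\al)$, together with $nw=R^2AB-\nu w/2$, it then gives
\[e^{Q(w)}\,G(1+\al)\,G(1-\al)=\Pi(n)\,e^{nw}\,(\tq/q)^{1/24}\,(1+O(R^{-2})).\]
Since $RA-\nu/2$ is an integer, (\ref{Xreal}) shows that $X$ and $Y$ are $q^{1/2}+O(1/R)$. Moreover $\log q\,\log\tq=4\pi^2$, so by Jacobi's imaginary transformation
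\[q^{-1/24}\prod_{j\ge0}(1+q^{j+1/2})^2=\tq^{\,-1/24}\prod_{j\ge0}(1+\tq^{\,j+1/2})^2.\]
Theorem 1 therefore says that
\[D(e^w)=\Pi(n)\,e^{nw}\prod_{j\ge0}(1+\tq^{\,j+1/2})^2\,(1+O(1/R)).\]
By (\ref{split}) and (\ref{bj}) the same is true with $P^*(n)$ in place of $\Pi(n)$. Hence $C_\pm=1+O(1/R)$.

Jacobi's expression for the Dedekind eta function in terms of $\mathbf K$, used with parameter $E$ or $1/E$ according as $E<1$ or $E>1$, reads
\[\tq^{\,1/24}\prod_{j\ge1}(1-\tq^{\,j})=(4A')^{1/2}\,\big(E\,|1-E|/16\big)^{1/12}.\]
It shows that $\Pi(n)/\prod(1-\tq^{\,j})=\widetilde P(n)$. With (\ref{PP}), this proves the first part of Theorem 2.

For the second part we apply the first with $\dl'$ in place of $\dl$, and must show that the omitted terms are negligible. Let $u=\log|z|\ge\dl R$. The function $\log D(e^u)$ is convex, with derivative $\sum f(s_k-u)$. By (\ref{sk}) the derivative at $u/2$ is at least $R/\pi+2\dl'R$ if $\dl'$ is small. Hence
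\[\sum_{n\le R/\pi+\dl'R}P(n)\,e^{nu}\le e^{(R/\pi+\dl'R)u/2}\,D(e^{u/2})\le e^{-\dl'Ru/2}\,D(e^u).\]
If $u\le-\dl R$, the derivative at $u/2$ is at most $R/\pi-2\dl'R$, and the same argument bounds the sum over $n\ge R/\pi-\dl'R$. This completes the proof.

\begin{thebibliography}{99}

\bibitem{Az} A. Azimifard, Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds, arXiv:2608.15808.

\bibitem{BEW} E. L. Basor, T. Ehrhardt and H. Widom, On the determinant of a certain Wiener-Hopf + Hankel operator, Integral Equations Operator Theory 47 (2003).

\bibitem{BTW} E. L. Basor, C. A. Tracy and H. Widom, Asymptotics of level-spacing distributions for random matrices, Phys. Rev. Lett. 69 (1992).

\bibitem{BK} A. Bonami and A. Karoui, Spectral decay of time and frequency limiting operator, Appl. Comput. Harmon. Anal. 42 (2017).

\bibitem{Bo} T. Bothner, From gap probabilities in random matrix theory to eigenvalue expansions, arXiv:1509.07159.

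\bibitem{BDIK} T. Bothner, P. Deift, A. Its and I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I, Comm. Math. Phys. 337 (2015); II, Oper. Theory Adv. Appl. 259 (2017).

\bibitem{BDIK3} T. Bothner, P. Deift, A. Its and I. Krasovsky, The sine process under the influence of a varying potential, J. Math. Phys. 59 (2018).

\bibitem{BIP} T. Bothner, A. Its and A. Prokhorov, On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo--Miwa--Ueno differential, Adv. Math. 345 (2019).

\bibitem{Ch} C. Charlier, Exponential moments and piecewise thinning for the Bessel point process, arXiv:1812.02188.

\bibitem{DKV} P. Deift, I. Krasovsky and J. Vasilevska, Asymptotics for a determinant with a confluent hypergeometric kernel, Int. Math. Res. Not. (2011).

\bibitem{Dy} F. J. Dyson, The Coulomb fluid and the fifth Painlev\'e transcendent, in: Chen Ning Yang, International Press, 1995.

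\bibitem{Eh} T. Ehrhardt, The asymptotics of a Bessel-kernel determinant which arises in random matrix theory, Adv. Math. 225 (2010).

\bibitem{Fu} W. H. J. Fuchs, On the eigenvalues of an integral equation arising in the theory of band-limited signals, J. Math. Anal. Appl. 9 (1964).

\bibitem{Ho} D. Holcomb, The random matrix hard edge: rare events and a transition, arXiv:1610.05367.

\bibitem{JP} R. Jost and A. Pais, On the scattering of a particle by a static potential, Phys. Rev. 82 (1951).

\bibitem{Ku} A. Kulikov, Sharp estimates for eigenvalues of localization operators before the plunge region, arXiv:2603.07407.

\bibitem{DLMF} NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{Ol} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.

\bibitem{Si} B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc., 2005.

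\bibitem{S1} D. Slepian, Prolate spheroidal wave functions, Fourier analysis and uncertainty IV, Bell System Tech. J. 43 (1964).

\bibitem{S2} D. Slepian, Some asymptotic expansions for prolate spheroidal wave functions, J. Math. and Phys. 44 (1965).

\bibitem{TW} C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, Comm. Math. Phys. 161 (1994).

\bibitem{Vo} A. Voros, Exact quantization condition for anharmonic oscillators (in one dimension), J. Phys. A 27 (1994).

\end{thebibliography}

\end{document}
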